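\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Random walks on free solvable groups: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saloff-Coste and Zheng determined the rough decay of the return
probability of simple random walk on the free solvable group
$\mathbf S_{d,r}$, for all $d,r\ge 2$. We give a short elementary proof
of their theorem. Counting arguments bound the return probability on
$\mathbf F_r/[N,N]$ from both sides in terms of the walk on
$\mathbf F_r/N$, and the result follows by induction on $d$. No wreath
products, isoperimetric inequalities or large deviation theorems are used.
\end{abstract}

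\noindent{\bf Math Subject Classification: 20F69, 60J10}

\section{Introduction}

\subsection{The invariant $\Phi_G$}
Call a probability measure $\mu$ on a group $G$ \emph{admissible} if it is
symmetric and its support is finite and generates $G$. Denote by
$\mu^{(n)}$ its $n$-th convolution power, and by $e$ the identity element
of any group. For positive functions, $f\simeq g$ means that
$c_1g(c_2n)\le f(n)\le c_3g(c_4n)$ for some positive constants $c_i$, and
$f\asymp g$ means that $f/g$ stays between two positive constants for
large $n$.

Pittet and Saloff-Coste \cite[Theorem 1.4]{PS00} proved that the
$\simeq$-class of
$$\Phi_G(n)=\mu^{(2n)}(e)$$
is the same for all admissible $\mu$. The function $\Phi_G$ is
non-increasing and satisfies $\Phi_G(kn)\ge\Phi_G(n)^k$. Hence, for
$G\ne\{e\}$, the $\asymp$-class of $-\log\Phi_G$ does not depend on $\mu$
either.

\subsection{Free solvable groups}
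Let $\mathbf F_r$ be the free group of rank $r$, with derived series
$\mathbf F_r^{(0)}=\mathbf F_r$,
$\mathbf F_r^{(d+1)}=[\mathbf F_r^{(d)},\mathbf F_r^{(d)}]$. The quotient
$\mathbf S_{d,r}=\mathbf F_r/\mathbf F_r^{(d)}$ is the free solvable group
of derived length $d$ and rank $r$. Write $\log_{[1]}n=\log(1+n)$ and
$\log_{[i+1]}n=\log(1+\log_{[i]}n)$. The purpose of this note is to give a
simple proof of the following result.

\begin{theo}[Saloff-Coste and Zheng {\cite[Theorem 1.1]{SZ}}]
\label{th-main}
For all $d,r\ge2$, we have $\Phi_{\mathbf S_{d,r}}(n)\simeq\exp(-h_d(n))$,
where
$$h_2(n)=n^{r/(r+2)}(\log n)^{2/(r+2)},\qquad
h_d(n)=n\left(\frac{\log_{[d-1]}n}{\log_{[d-2]}n}\right)^{2/r}
\quad(d>2).$$
\end{theo}

The case $d=2$ is attributed in \cite{SZ} to unpublished work of Erschler.
The proof in \cite{SZ} compares $\mathbf S_{d,r}$ with iterated wreath
products. For the lower bound, it uses the Magnus embedding and F\o lner
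couples \cite{CGP}. For the upper bound, it constructs a sequence of
``exclusive pairs'' by means of residual finiteness, and then applies
estimates that come from Erschler's isoperimetric inequality for wreath
products \cite{Ers}. The later $L^2$ approach to wreath products in
\cite{SZ2} also rests on that inequality. The isoperimetric bound of
Erschler and Zheng \cite[Corollary 1.2]{EZ} has a short proof and applies
directly to $\mathbf S_{d,r}$, but it is at most doubly exponential, which
is too weak when $d>2$. We know of no earlier proof for $d>2$ that avoids
the theory of wreath products.

\subsection{From $\mathbf F_r/N$ to $\mathbf F_r/[N,N]$}
Given a normal subgroup $N$ of $\mathbf F_r$, set
$\Gamma_1=\mathbf F_r/N$ and $\Gamma_2=\mathbf F_r/[N,N]$. Our induction
step is the following statement. It requires no information about
$\Gamma_1$ other than its return probability, so it can be iterated as it
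stands.

\begin{theo}\label{th-step}
Assume that $N\ne\{e\}$ and $-\log\Phi_{\Gamma_1}\asymp h$, where $h$ is
eventually increasing, $h(t)=o(t)$, and there is $\beta>0$ such that
\begin{equation}\label{rv}
\lim_{t\to\infty}h(at)/h(t)=a^\beta\quad\text{for all }a>0.
\end{equation}
If $T(n)\to\infty$ and $h(T(n))\asymp\log n$, then
$$-\log\Phi_{\Gamma_2}(n)\asymp\frac{n\log n}{T(n)}.$$
\end{theo}

Each $h_d$ satisfies (\ref{rv}) for some $\beta>0$, so a constant in front
of $h_d$ can be moved into its argument. To obtain Theorem \ref{th-main}
it is therefore enough to prove that
\begin{equation}\label{goal}
-\log\Phi_{\mathbf S_{d,r}}\asymp h_d .
\end{equation}

\subsection{The method and its sources}
An element of $\Gamma_2$ is a flow on the Cayley graph of $\Gamma_1$. A
walk confined to a small part of $\Gamma_1$ can produce only few flows,
and this gives the lower bound. For the upper bound, a coin toss at each
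step decides whether to insert a fixed relator. A return is then unlikely
unless the walk on $\Gamma_1$ spends half of its time in a small set, and
a union bound shows that this is unlikely too.

Besides the result of \cite{PS00} quoted above, which is needed to define
$\Phi_G$, we use only textbook facts: the elementary topology of graphs,
and the bound $Ct^{-r/2}$ on the return probability in $\mathbb Z^r$.

Several ideas are borrowed. The description by flows is a form of the
theorem of Magnus \cite{Mag}; see \cite{DLS,MRUV,Ver}. Combining
confinement with the Cauchy--Schwarz inequality is a standard way to prove
lower bounds; see, e.g., \cite{Alex}. The insertion of a relator comes
from \cite[Section 4]{SZ}. The reduction to a functional of local times is
familiar from wreath products \cite{PS02,Ers}. The count of connected sets
is the usual one from percolation theory. The dichotomy between large
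sets, which are costly, and small sets, which cannot hold the walk,
appears in work on Lifshitz tails \cite{KM,AV}, a subject tied to
lamplighter groups by \cite{LNW}. Finally, Lemma \ref{lem-trap} and the
last step of Lemma \ref{lem-W} are elementary substitutes for the
relations between heat kernels and Dirichlet eigenvalues due to Grigor'yan
and Coulhon; see \cite{Cou}.

The simplification comes from three places. A greedy coloring replaces the
exclusive pairs (Lemma \ref{lem-coins}). A union bound replaces
isoperimetry and the passage from isoperimetry to return probabilities
(Lemma \ref{lem-W}). A concatenation of loops replaces the F\o lner
couples (Lemma \ref{lem-trap}).

\subsection{Guide to the paper}
Section 2 recalls flows and fixes notation. Sections 3 and 4 contain the
lower and upper bounds, for general $N$. In Section 5 we choose the
parameters in these bounds and deduce Theorems \ref{th-main} and
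\ref{th-step}. The letters $c,C$ denote positive constants that may change
from line to line.

\section{$\Gamma_2$ and flows on $\Gamma_1$}

\subsection{Flows}
Let $s_1,\dots,s_r$ be the free generators of $\mathbf F_r$, and let
$\bar u$ be the image in $\Gamma_1$ of $u\in\mathbf F_r$. The Cayley graph
of $\Gamma_1$ has one edge $(x,i)$ from $x$ to $x\bar s_i$ for each
$x\in\Gamma_1$ and $1\le i\le r$. A word $u$ traces a path from $e$ to
$\bar u$. Its \emph{flow} $\mathfrak f_u$ assigns to each edge the number
of forward crossings minus the number of backward crossings. It depends
only on the element $u\in\mathbf F_r$. If $\tau_x$ denotes left
translation by $x\in\Gamma_1$, then
\begin{equation}\label{cocycle}
\mathfrak f_{uv}=\mathfrak f_u+\tau_{\bar u}\mathfrak f_v .
\end{equation}

\begin{lem}[Classical; see {\cite[Theorem 2.7]{MRUV}}]\label{lem-flow}
Two elements $u,v\in\mathbf F_r$ have the same image in $\Gamma_2$ exactly
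when $\mathfrak f_u=\mathfrak f_v$. If $N\ne\{e\}$, there is $\rho\in N$
with $\mathfrak f_\rho\ne0$.
\end{lem}

\begin{proof}
The Cayley graph has fundamental group $N$, and its first homology group
is its group of $1$-cycles. On $N$, the map $u\mapsto\mathfrak f_u$ is the
Hurewicz homomorphism, so its kernel is $[N,N]$. In general, the boundary
of the chain $\mathfrak f_u$ determines $\bar u$, so both conditions in
the first assertion imply $\bar u=\bar v$. In that case $uv^{-1}\in N$ and
$\mathfrak f_u-\mathfrak f_v=\mathfrak f_{uv^{-1}}$, which proves the
equivalence. Finally, $N$ is free, so $N\ne[N,N]$ unless $N=\{e\}$.
\end{proof}

\subsection{The lazy walk}
Let $\xi_1,\xi_2,\dots$ be independent random elements of $\mathbf F_r$,
equal to $e$ with probability $1/2$ and to each $s_i^{\pm1}$ with
probability $1/(4r)$. Let $\mu$ be the law of the image of $\xi_1$ in
$\Gamma_2$; it is admissible. Let $Y_n$ be the image of $\xi_1\cdots\xi_n$
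in $\Gamma_1$, and set
$$p_t=\mathbf P(Y_t=e).$$
Then
\begin{equation}\label{sup}
\mathbf P(Y_s=x)\le p_t\qquad\text{for all }s\ge t,\ x\in\Gamma_1.
\end{equation}
For $s=t$ this is the Cauchy--Schwarz inequality, because laziness makes
the Markov operator of $Y$ positive semidefinite. Further convolution
cannot increase the maximum. In particular $p_t^2\le p_{2t}\le p_t$, so
that $-\log p_t\asymp-\log\Phi_{\Gamma_1}(t)$.

\section{Lower bounds on the return probability}

\subsection{Counting flows}
For a finite set $A\subset\Gamma_1$, put
$$q_n(A)=\mathbf P(Y_0,\dots,Y_n\in A).$$

\begin{pro}\label{pro-low}
We have $\mu^{(2n)}(e)\ge q_n(A)^2\,(2n+1)^{-r|A|}$.
\end{pro}

\begin{proof}
If $Y_0,\dots,Y_n\in A$, the flow of $\xi_1\cdots\xi_n$ takes values in
$\{-n,\dots,n\}$ and vanishes outside the $r|A|$ edges that start in $A$.
By Lemma \ref{lem-flow}, the set $\Omega$ of elements of $\Gamma_2$ with
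such a flow has at most $(2n+1)^{r|A|}$ members. By symmetry of $\mu$ and
the Cauchy--Schwarz inequality,
\[
q_n(A)^2\le\mu^{(n)}(\Omega)^2\le|\Omega|\sum_g\mu^{(n)}(g)^2
=|\Omega|\,\mu^{(2n)}(e).\qedhere
\]
\end{proof}

\subsection{Confining the walk}

\begin{lem}\label{lem-trap}
For every integer $t\ge1$, there is a set $A\subset\Gamma_1$ such that
$$|A|\le 2t^2/p_t\quad\text{and}\quad
q_n(A)\ge(p_t/2)^{\lceil n/t\rceil}\ \text{ for all }n.$$
\end{lem}

\begin{proof}
Let $A$ consist of those $x$ for which $\mathbf P(Y_s=x)\ge p_t/(2t)$ for
some $0\le s<t$. Then $e\in A$ and $|A|\le 2t^2/p_t$. For $0\le s<t$,
$$\mathbf P(Y_s\notin A,\ Y_t=e)
=\sum_{x\notin A}\mathbf P(Y_s=x)\,\mathbf P(Y_{t-s}=x^{-1})
\le\frac{p_t}{2t}.$$
So, with probability at least $p_t/2$, the walk is at $e$ at time $t$ and
has not left $A$. Ask for this to happen $\lceil n/t\rceil$ times in a
row.
\end{proof}

\section{Upper bounds on the return probability}

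In this section $N\ne\{e\}$, and $\rho\in N$ is a fixed element with
$\mathfrak f_\rho\ne0$. Let $\varepsilon_j,\varepsilon_j'$, $j\ge1$, be
uniform on $\{0,1\}$, independent of each other and of the $\xi_j$. The
images in $\Gamma_2$ of the elements
$$\zeta_j=\rho^{\varepsilon_j}\,\xi_j\,\rho^{-\varepsilon'_j}$$
are independent, and their common law $\nu$ is admissible.

\begin{pro}\label{pro-up}
There are constants $\theta,C_0>0$ such that, for all integers $n,t$ with
$1\le t\le n/4$ and all reals $m,L\ge1$ with $mL\le n/2$,
$$\nu^{(2n)}(e)\le(1+L)^{-\theta m}
+t\,(1+L)^{C_0m}\,(16mp_t)^{n/(4t)}.$$
\end{pro}

Define the local times $l(x)$ and the weight $W$ of the walk $Y$ by
$$l(x)=\#\{0\le j<n:Y_j=x\},\qquad W=\prod_{x\in\Gamma_1}(1+l(x)).$$
The proposition follows from the next two lemmas, because
$\mathbf E(W^{-\theta})\le w^{-\theta}+\mathbf P(W\le w)$ for
$w=(1+L)^m$.

\subsection{Inserting a relator}

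\begin{lem}\label{lem-coins}
There is $\theta>0$ such that $\nu^{(2n)}(e)\le\mathbf E(W^{-\theta})$ for
all $n$.
\end{lem}

\begin{proof}
Let $K=|\mathrm{supp}\,\mathfrak f_\rho|^2$. For a given $x$, the supports
of $\tau_x\mathfrak f_\rho$ and $\tau_y\mathfrak f_\rho$ meet for at most
$K$ values of $y$, including $y=x$. We can therefore color $\Gamma_1$
greedily with $K$ colors so that, within each color class, the flows
$\tau_x\mathfrak f_\rho$ have disjoint supports.

By Lemma \ref{lem-flow}, $\nu^{(2n)}(e)$ is the probability that the flow
of $\zeta_1\cdots\zeta_{2n}$ vanishes. Condition on all the variables
$\xi_j,\varepsilon_j,\varepsilon'_j$ other than
$\varepsilon_1,\dots,\varepsilon_n$. Since $\bar\rho=e$, formula
(\ref{cocycle}) shows that this flow equals
$$\mathfrak g+\sum_{j=1}^n\varepsilon_j\,\tau_{Y_{j-1}}\mathfrak f_\rho
=\mathfrak g+\sum_{x\in\Gamma_1}B_x\,\tau_x\mathfrak f_\rho ,$$
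where $\mathfrak g$ is fixed by the conditioning and the $B_x$ are
independent binomial variables with parameters $l(x)$ and $1/2$. The
largest atom of a binomial law with parameters $l$ and $1/2$ is
$$\prod_{j=1}^{\lceil l/2\rceil}\frac{2j-1}{2j}
\le\prod_{j=1}^{\lceil l/2\rceil}\left(\frac{2j-1}{2j+1}\right)^{1/2}
\le(1+l)^{-1/2}.$$

Fix a color class $\mathcal C$. Given $(B_x)_{x\notin\mathcal C}$, at most
one value of $(B_x)_{x\in\mathcal C}$ makes the flow vanish. Hence the
conditional probability that it vanishes is at most
$\prod_{x\in\mathcal C}(1+l(x))^{-1/2}$. The geometric mean of these $K$
bounds is $W^{-1/(2K)}$. Take expectations and set $\theta=1/(2K)$.
\end{proof}

\subsection{A union bound}

\begin{lem}\label{lem-W}
Let $n,t,m,L$ be as in Proposition \ref{pro-up}, and let
$C_0=\log_2(2(2r+1)^2)$. Then
$$\mathbf P\big(W\le(1+L)^m\big)\le
t\,(1+L)^{C_0m}\,(16mp_t)^{n/(4t)}.$$
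\end{lem}

\begin{proof}
We may assume that $mp_t\le1$. Suppose that $W\le(1+L)^m$. Let
$A=\{x:l(x)>L\}$, and let $b=\sum_{x\notin A}l(x)$ be the time spent
outside $A$. Concavity of the logarithm gives $1+l\ge(1+L)^{l/L}$ for
$0\le l\le L$. Thus $W\ge(1+L)^{|A|+b/L}$, and so
$$|A|\le m,\qquad b\le mL\le n/2.$$
Since $t\le n/4$, we have $Y_j\in A$ for at least $n/4$ times $j\in[t,n)$.
Among these times there is a set $J$, with $|J|\ge n/(4t)$, whose elements
are all congruent modulo $t$.

We count the pairs $(A,J)$ that can arise in this way. The range
$R=\{Y_0,\dots,Y_{n-1}\}$ is connected and contains $e$. As $W\ge2^{|R|}$,
it has at most $k=\lfloor m\log_2(1+L)\rfloor$ elements. Going around a
spanning tree shows that $R$ is the range of a path from $e$ with $2k$
steps, each in $\{e,\bar s_1^{\pm1},\dots,\bar s_r^{\pm1}\}$. Since
$A\subset R$, the number of possible sets $A$ is at most
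$$(2r+1)^{2k}\,2^k\le(1+L)^{C_0m}.$$
Each residue class modulo $t$ has at most $n/t$ elements in $[t,n)$, so
the number of possible sets $J$ is at most $t\,2^{n/t}=t\,16^{n/(4t)}$.

Now fix one such pair $(A,J)$. The elements of $\{0\}\cup J$ are at least
$t$ apart. By the Markov property and (\ref{sup}),
$$\mathbf P(Y_j\in A\text{ for all }j\in J)\le(mp_t)^{|J|}
\le(mp_t)^{n/(4t)}.$$
Summing over the pairs $(A,J)$ proves the lemma.
\end{proof}

\section{Two-sided bounds}

The measures $\mu$ and $\nu$ are both admissible, so we may use $\mu$ to
bound $\Phi_{\Gamma_2}$ from below and $\nu$ to bound it from above.
Throughout this section, $n$ is sufficiently large.

\subsection{The free metabelian groups}
We prove (\ref{goal}) for $d=2$. Here $N=[\mathbf F_r,\mathbf F_r]$ and
$\Gamma_1=\mathbb Z^r$. Set $k=\lceil(n/\log n)^{1/(r+2)}\rceil$, so that
$$n/k^2\sim k^r\log n\sim h_2(n).$$

For the lower bound, let $A=\{x\in\mathbb Z^r:\max_i|x_i|<k\}$. The
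function $\varphi(x)=\prod_i\cos(\pi x_i/(2k))$ is an eigenfunction of the
lazy walk, with eigenvalue $\cos^2(\pi/(4k))$, and it vanishes on the
outer boundary of $A$. As $\varphi\le1=\varphi(0)$,
$$q_n(A)\ge\mathbf E\big(\varphi(Y_n)\mathbf 1_{\{Y_0,\dots,Y_n\in A\}}\big)
=\cos^{2n}\frac{\pi}{4k}\ge\exp(-Cn/k^2).$$
Proposition \ref{pro-low} gives
$$-\log\mu^{(2n)}(e)\le Cn/k^2+r(2k)^r\log(2n+1)\le Ch_2(n).$$

For the upper bound, apply Proposition \ref{pro-up} with
$$t=k^2,\qquad m=ak^r,\qquad L=n/(2m).$$
Since $p_t\le Ct^{-r/2}=Ck^{-r}$, we can fix $a>0$ so small that
$16mp_t\le\exp(-4)$ and $C_0a\le1/2$. We have
$m\log(1+L)\sim\frac{2a}{r+2}\,h_2(n)$, and therefore
$$\nu^{(2n)}(e)\le(1+L)^{-\theta m}+k^2(1+L)^{C_0m}\exp(-n/k^2)
\le\exp(-ch_2(n)).$$
This proves (\ref{goal}) for $d=2$.

\subsection{The induction step}

\begin{proof}[Proof of Theorem \ref{th-step}]
By (\ref{rv}) and monotonicity, $h(t)\ge t^{\beta/2}$ for large $t$.
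Together with $h(t)=o(t)$, this gives
$$T(n)=n^{o(1)}\quad\text{and}\quad\log n=o(T(n)).$$
Let $t=\lceil aT(n)\rceil$, with $a>0$ fixed. Since
$-\log p_t\asymp h(t)$, condition (\ref{rv}) shows that, for large $n$,
$$ca^\beta\log n\le-\log p_t\le Ca^\beta\log n,$$
with $c$ and $C$ independent of $a$.

For the lower bound, fix $a$ so small that $p_t\ge n^{-1/2}$. Proposition
\ref{pro-low}, applied to the set given by Lemma \ref{lem-trap}, yields
$$-\log\mu^{(2n)}(e)\le2\lceil n/t\rceil\log(2\sqrt n)
+2rt^2\sqrt n\,\log(2n+1)\le C\,\frac{n\log n}{T(n)}.$$

For the upper bound, fix $a$ so large that $p_t\le n^{-2}$. Apply
Proposition \ref{pro-up} with
$$L=1,\qquad m=\frac{n\log n}{8C_0t}.$$
For large $n$ we have $t\le n/4$ and $1\le m\le n/16$, so that
$16mp_t\le1/n$. Also $2^{C_0m}\le n^{n/(8t)}$. Hence
\[
\nu^{(2n)}(e)\le2^{-\theta m}+t\,n^{-n/(8t)}
\le\exp\left(-c\,\frac{n\log n}{T(n)}\right).\qedhere
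\]
\end{proof}

\subsection{The groups $\mathbf S_{d,r}$ with $d>2$}

\begin{proof}[Proof of Theorem \ref{th-main}]
We have proved (\ref{goal}) for $d=2$. Assume that it holds for some
$d\ge2$. Take $N=\mathbf F_r^{(d)}$, which is nontrivial because
$\mathbf F_r$ is not solvable. Then $\Gamma_1=\mathbf S_{d,r}$ and
$\Gamma_2=\mathbf S_{d+1,r}$. The function $h_d$ satisfies the hypotheses
of Theorem \ref{th-step}, with $\beta=r/(r+2)$ if $d=2$ and $\beta=1$ if
$d>2$. Set
$$T(n)=\frac{n\log n}{h_{d+1}(n)}
=\left(\frac{\log_{[d-1]}n}{\log_{[d]}n}\right)^{2/r}\log n .$$
If $d=2$, then $T(n)\sim(\log n)^{(r+2)/r}(\log\log n)^{-2/r}$ and
$\log T(n)\asymp\log\log n$, so $h_2(T(n))\asymp\log n$. If $d>2$, then
$\log_{[i]}T(n)\sim\log_{[i+1]}n$ for every $i\ge1$, so
$$h_d(T(n))\sim T(n)\left(\frac{\log_{[d]}n}{\log_{[d-1]}n}\right)^{2/r}
=\log n.$$
In both cases Theorem \ref{th-step} gives
$-\log\Phi_{\mathbf S_{d+1,r}}\asymp h_{d+1}$. This is (\ref{goal}) for
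$d+1$.
\end{proof}

\begin{exa}
Theorem \ref{th-step} applies to other groups as well. Suppose that
$\Phi_{\Gamma_1}(n)\simeq\exp(-n^\gamma)$ with $0<\gamma<1$, which forces
$N\ne\{e\}$. The choice $T(n)=(\log n)^{1/\gamma}$ gives
$$\Phi_{\Gamma_2}(n)\simeq
\exp\left(-n/(\log n)^{(1-\gamma)/\gamma}\right).$$
With $\gamma=1/3$, this covers $\mathbb Z_q\wr\mathbb Z$ and
$\mathrm{BS}(1,q)$ for $q\ge2$, and the polycyclic groups of exponential
growth. These are treated for particular presentations in
\cite[Section 5.3]{SZ}. Here the presentation $\Gamma_1=\mathbf F_r/N$ is
arbitrary.
\end{exa}

\end{document}
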